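# Linear independence of automorphisms and the Martín–Ueda norm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín and Ueda proved that if a von Neumann algebra has no factor of type I or III₁ as a direct summand, then for every normal functional $\varphi$ there is a normal functional $\psi$ with $\|\varphi\pm\psi\|=\|\varphi\|=\|\psi\|$. We prove this, without countability assumptions, directly from the definition of type III₁ and basic Tomita–Takesaki theory. The main step is a continuous version of Dedekind's argument for the linear independence of automorphisms.

## 1. The theorem and its known proofs

**Theorem** (Martín–Ueda [MU, Theorem 2.4]). *Let $M$ be a von Neumann algebra, no direct summand of which is a factor of type I or of type III₁. Then for every $\varphi\in M_*$ there is $\psi\in M_*$ such that*
$$\|\varphi+\psi\|=\|\varphi-\psi\|=\|\varphi\|=\|\psi\|.\tag{$\diamondsuit$}$$

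The difficulty is to show that the centralizer of $|\varphi|$ has no minimal projection.

**The original proof** decomposes $M$ over its center and treats diffuse center, type II and type III separately. For types III$_\lambda$ and III₀ it quotes Connes's structure theorems that centralizers contain maximal abelian subalgebras [C, Theorems 4.2.1(a) and 5.2.1(a)]. It also quotes the invariance of the type under passage to corners [C, Corollary 3.2.8].

**The simplest previous route** that I know cuts down by a minimal projection of the centralizer. It then applies Longo's theorem [L, proof of Theorem 3]: an algebra $N\ne\mathbb C$ that has a faithful normal state with trivial centralizer is a III₁ factor. Marrakchi and Vaes give a short proof of this theorem [MV, Lemma 2.1]. Beyond basic modular theory, their route requires:

1. the crossed product $N\rtimes\mathbb R$ and its identification with a fixed-point algebra in $N\mathbin{\bar\otimes}B(L^2(\mathbb R))$;
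2. a computation of the center of that crossed product;
3. the theorem that $N$ is of type III₁ when the crossed product is a factor (see [T3]);
4. invariance of the type under corners, to return from $N$ to $M$.

Items 1–3 can be traded for Connes's theorems on the invariant $S(N)$, which rest on the Arveson–Connes spectral theory [C]. The main theorem of [MV] also implies that the hypothesis of the Theorem is necessary when $M_*$ is separable.

**What is new** is the proof. All the structure theory listed above is replaced by Lemma 1, whose proof consists of one identity, an average, and the Stone–Weierstrass theorem. There is no central decomposition, crossed product or spectral subspace. Types II, III₀ and III$_\lambda$ are never distinguished, and the type of a corner is never needed.

The idea is that a gap in the spectrum of a modular operator is a linear relation among the modular automorphisms. As in Dedekind's lemma, substituting $bx$ for $x$ in a relation gives new relations. On a corner with trivial centralizer there are so many relations that the automorphisms cannot all be distinct.

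Several ingredients are borrowed. The $2\times2$ matrix trick is Connes's, and the conclusion of Lemma 1 could also be extracted from his spectral theory. The use of clustering to compare modular spectra goes back at least to Størmer [S]. The eigenoperator argument ending Proposition 2 is classical and appears in [MV]. The formula for $\psi$ is that of [MU].

## 2. Prerequisites

A *flow* on a von Neumann algebra $P$ is a one-parameter group $(\sigma_t)_{t\in\mathbb R}$ of $*$-automorphisms with $\sigma$-strongly$^*$ continuous orbits. Integrals are $\sigma$-weak, and are over $\mathbb R$ unless limits are shown. We say that $g\in L^1(\mathbb R)$ **kills** a set $X\subset P$ if
$$\int g(t)\,\sigma_t(x)\,dt=0\qquad\text{for all }x\in X.$$

"Weight" means faithful normal semifinite weight. A weight $\chi$ on $M$ has a modular operator $\Delta_\chi$ and a modular flow $\sigma^\chi$, which preserves $\chi$.

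A factor is of *type I* if it has a minimal projection. It is of *type III₁* if $\operatorname{Sp}\Delta_\chi=[0,\infty)$ for every weight $\chi$. This is Connes's definition, $S(M)=[0,\infty)$.

We use three textbook facts of modular theory; see [T2, §§VIII.1–3] or [St, §§2–3].

**(F1)** *If $f\in L^1(\mathbb R)$ and $\int f(t)\Delta_\chi^{it}\,dt=0$, then $f$ kills $M$ for the flow $\sigma^\chi$.*

Indeed, the GNS map $\Lambda$ is injective on its $\sigma$-weakly dense domain, and it intertwines the normal map $\int f(t)\sigma^\chi_t\,dt$ with $\int f(t)\Delta_\chi^{it}\,dt$.

**(F2)** *For a faithful normal state $\omega$, the fixed points of $\sigma^\omega$ form the centralizer $\{a:\omega(ax)=\omega(xa)\text{ for all }x\}$. If $\lambda>0$ and $\sigma^\omega_t(y)=\lambda^{it}y$ for all $t$, then $\omega(yy^*)=\lambda\,\omega(y^*y)$.*

The last identity holds because $\omega(yy^*)=\|\Delta_\omega^{1/2}\Lambda(y)\|^2$.

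**(F3)** *Let $p,q\in P$ be projections with $p+q=1$, and let $\omega,\chi$ be weights on $pPp$ and $qPq$. Then $\theta(x)=\omega(pxp)+\chi(qxq)$ is a weight on $P$. Its modular flow fixes $p$ and $q$, and restricts to $\sigma^\omega$ on $pPp$ and to $\sigma^\chi$ on $qPq$.*

## 3. A linear relation forces a period

**Lemma 1.** *Let $\sigma$ be a flow on $P$ that fixes the projections $p\neq0$ and $q$, and let $w\in qPp$ satisfy $w^*w=p$. Assume that:*

- *$N=pPp$ has a faithful normal invariant state $\omega$, and the only fixed elements of $N$ are the multiples of $p$;*
- *some $f\in L^1(\mathbb R)\cap C_b(\mathbb R)$ with $f(0)\ne0$ kills $qPq$.*

*Then $\sigma_T|_N=\mathrm{id}$ for some $T>0$.*

*Proof.* For $y\in N$,
$$\frac1n\int_0^n\sigma_s(y)\,ds\longrightarrow\omega(y)p\qquad\sigma\text{-weakly}.\tag{1}$$
Indeed, these averages are bounded, and $\sigma_t$ moves the $n$th one by at most $2|t|\|y\|/n$. So every cluster point is fixed, hence scalar, and applying $\omega$ identifies the scalar.

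For $b\in Pp$ put $c_b(t)=\omega(b^*\sigma_t(b))$, a bounded continuous function. For $r,r'\in\{p,q\}$ there are two rules.

**(A)** If $g$ kills $rPr'$, then $\bar g$ kills $r'Pr$.

**(B)** If $g$ kills $rPr'$ and $b\in rPp$, then $g\,c_b$ kills $pPr'$.

For (A), take adjoints. For (B), let $x\in pPr'$ and $s\in\mathbb R$. Then $\sigma_s(b)x\in rPr'$, so
$$0=\sigma_s(b)^*\int g(t)\,\sigma_t\big(\sigma_s(b)x\big)\,dt=\int g(t)\,\sigma_s\big(b^*\sigma_t(b)\big)\,\sigma_t(x)\,dt.$$
Apply a normal functional, average over $s\in[0,n]$, and let $n\to\infty$. Since $b^*\sigma_t(b)\in N$, Fubini's theorem, (1) and dominated convergence give $\int g(t)c_b(t)\sigma_t(x)\,dt=0$. This proves (B).

Now apply (B), (A), (B) to $f$, with $b=w$:
$$f c_w\ \text{ kills } pPq,\qquad \overline{f c_w}\ \text{ kills } qPp,\qquad g:=\bar f\,|c_w|^2\ \text{ kills } N.$$
The function $g$ is bounded and continuous, and $g(0)\neq0$ because $c_w(0)=1$.

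By the rules with $r=r'=p$, the functions that kill $N$ are stable under multiplication by $c_b$ and $\overline{c_b}$ for $b\in N$. They all have integral zero, since they kill $p$. Hence
$$\int g(t)k(t)\,dt=0\qquad(k\in\mathcal A),$$
where $\mathcal A\subset C_b(\mathbb R)$ is the unital $C^*$-algebra generated by $\{c_b:b\in N\}$.

Suppose that these $c_b$ separate the points of $\mathbb R$. By Stone–Weierstrass, the restriction homomorphism $\mathcal A\to C[-n,n]$ is onto. Choose $k_n\in\mathcal A$ equal to $\bar g$ on $[-n,n]$, and truncate it so that $\|k_n\|_\infty\le\|g\|_\infty$. Then
$$0=\int gk_n\longrightarrow\int|g|^2>0,$$
a contradiction.

So there are $t>t'$ with $c_b(t)=c_b(t')$ for all $b\in N$. By polarization, $\omega\big(a^*(\sigma_t(b)-\sigma_{t'}(b))\big)=0$ for all $a,b\in N$. Since $\omega$ is faithful, $\sigma_t=\sigma_{t'}$ on $N$. Take $T=t-t'$. ∎

## 4. Proof of the theorem

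**Proposition 2.** *Let $e\ne0$ be a projection in a von Neumann algebra $M$, with central support $z$. If $eMe$ has a faithful normal state $\omega$ with centralizer $\mathbb Ce$, then $Mz$ is a factor of type I or III₁.*

*Proof.* If $z'\le z$ is a central projection, then $z'e$ lies in the centralizer, so it equals $0$ or $e$. Hence $z'=0$ or $z'=z$. Thus $Mz$ is a factor, and we may assume $z=1$. Suppose that $M$ is not of type III₁. We show that $e$ is a minimal projection of $M$.

By definition, $M$ has a weight $\chi$ such that $\operatorname{Sp}(\log\Delta_\chi)$ misses an open interval. Take a nonzero smooth function $h\ge0$ with compact support in that interval, and put
$$f(t)=\frac1{2\pi}\int h(\xi)\exp(-it\xi)\,d\xi.$$
Then $f$ is a Schwartz function, $f(0)>0$, and $\int f(t)\Delta_\chi^{it}\,dt=h(\log\Delta_\chi)=0$. By (F1), $f$ kills $M$ for the flow $\sigma^\chi$.

In $M_2(M)$ put
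$$p=\begin{pmatrix}e&0\\0&0\end{pmatrix},\qquad q=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&0\\e&0\end{pmatrix}.$$
Give $P=(p+q)M_2(M)(p+q)$ the modular flow of the weight $x\mapsto\omega(x_{11})+\chi(x_{22})$. By (F2) and (F3), Lemma 1 applies. So $\sigma^\omega$ has a period $T>0$.

For $x\in eMe$ and an integer $m\ne0$, put $\lambda=\exp(2\pi m/T)\neq1$ and consider the Fourier coefficient
$$y=\frac1T\int_0^T\lambda^{-it}\sigma_t^\omega(x)\,dt.$$
It satisfies $\sigma_t^\omega(y)=\lambda^{it}y$. Hence $y^*y$ and $yy^*$ are fixed, so both equal $\|y\|^2e$. By (F2), $\|y\|^2=\lambda\|y\|^2$, and therefore $y=0$.

Thus the continuous periodic function $t\mapsto\sigma_t^\omega(x)$ is constant, and $x\in\mathbb Ce$. So $eMe=\mathbb Ce$, and $M$ is of type I. ∎

*Proof of the Theorem.* The case $\varphi=0$ is trivial, so assume $\|\varphi\|=1$. The polar decomposition [T1, Theorem III.4.2] gives $\varphi(x)=\omega(xv)$, where $\omega=|\varphi|$ is a normal state and $v$ is a partial isometry whose initial projection $e_0=v^*v$ is the support of $\omega$.

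Let $C$ be the centralizer of the faithful state $\omega|_{e_0Me_0}$. Since $\omega(x)=\omega(e_0xe_0)$, we have $\omega(ax)=\omega(xa)$ for all $a\in C$ and $x\in M$. In particular, every projection $e\in C$ satisfies
$$\omega(ex)=\omega(exe)=\omega(xe)\qquad(x\in M),\tag{2}$$
and so does $1-e$.

Suppose that $e$ is a minimal projection of $C$. If $a$ lies in the centralizer of $\omega|_{eMe}$, then by (2)
$$\omega(ax)=\omega(a\,exe)=\omega(exe\,a)=\omega(xa)\qquad(x\in M).$$
So $a\in eCe=\mathbb Ce$. Proposition 2, applied to $\omega(e)^{-1}\omega|_{eMe}$, now gives a forbidden direct summand. Hence $C$ has no minimal projection.

By normality and Zorn's lemma, there is a projection $e\in C$ maximal subject to $\omega(e)\le\frac12$. Repeatedly splitting $e_0-e$ in $C$ and keeping the lighter piece gives nonzero projections of arbitrarily small mass. So maximality forces $\omega(e)=\frac12$. Define
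$$\psi(x)=\varphi\big((2e-1)x\big).\tag{3}$$
Since $2e-1$ is unitary, $\|\psi\|=1$. By (2),
$$(\varphi+\psi)(x)=2\omega(e\,xv\,e),\qquad(\varphi-\psi)(x)=2\omega\big((1-e)\,xv\,(1-e)\big).$$
Both functionals have norm at most $1$, because $\omega(e)=\omega(1-e)=\frac12$. Their sum $2\varphi$ has norm $2$, so both have norm exactly $1$. ∎

## 5. Complement: all solutions

The proof of the Theorem is complete. Martín and Ueda also describe all solutions of $(\diamondsuit)$ [MU, Theorem 2.5], using a theorem of Kusuda [K]. This too has a short direct proof.

**Proposition 3.** *Let $M$ be any von Neumann algebra, let $\varphi\in M_*$ have norm $1$, and define $\omega,v,e_0,C$ as above. The solutions of $(\diamondsuit)$ are exactly the functionals (3), where $e\in C$ is a projection with $\omega(e)=\frac12$.*

*Proof.* We have just seen that these are solutions. Conversely, let $\psi$ be a solution. The functionals $\varphi_\pm=\frac12(\varphi\pm\psi)$ have norm $\frac12$, and $\varphi(v^*)=1$, so $\varphi_\pm(v^*)=\frac12$. Put $\omega_\pm(x)=\varphi_\pm(xv^*)$. Then $\|\omega_\pm\|\le\frac12=\omega_\pm(1)$, so both $\omega_\pm$ are positive. Their sum is $\omega$.

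If $y=x(1-vv^*)$ and $\zeta\in\mathbb C$, then $yv=0$ gives $\|v^*+\zeta y\|^2\le1+|\zeta|^2\|y\|^2$. Hence $|\frac12+\zeta\varphi_\pm(y)|\le\frac12+O(|\zeta|^2)$ as $\zeta\to0$, which forces $\varphi_\pm(y)=0$. Thus $\varphi_\pm(x)=\omega_\pm(xv)$, and
$$1=\|\psi\|\le\|\omega_+-\omega_-\|\le1.$$

Choose a self-adjoint contraction $a\in M$ with $(\omega_+-\omega_-)(a)=1$. Then $\omega_+(1-a)=\omega_-(1+a)=0$, so the supports of $\omega_+$ and $\omega_-$ are orthogonal. The support $e\le e_0$ of $\omega_+$ therefore satisfies $\omega(ex)=\omega_+(x)=\omega(xe)$ for all $x$. So $e\in C$, $\omega(e)=\frac12$ and $\varphi_+(x)=\varphi(ex)$. Finally, $\psi=2\varphi_+-\varphi$ is the functional (3). ∎
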